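\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{(\mathbb{R}^{d})^{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eff}{\mathcal{E}^{*}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\begin{document}

\title{Optimal Cost and Complexity of Sparse Control\\ for Alignment Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Since the work of Caponigro, Fornasier, Piccoli and Tr\'elat it is known that a Cucker--Smale group which does not align by itself can be led to consensus by acting on one agent at a time. Their principle that ``sparse is better'' compares instantaneous decay rates. It leaves open how much time and effort consensus really requires, and whether a controller who plans ahead can do substantially better. We answer both questions for every nonincreasing integrable communication rate, in every dimension. For $N$ agents with bounded initial data and a control budget $M=o(N)$, the minimal time is $(D_\infty+o(1))N/M$, where $D_\infty$ is the mean distance of the uncontrolled limit velocities from their geometric median. This time is attained by pushing one agent at a time towards the current median. No control, of any duration, spends asymptotically less effort. The lower bound rests on an interaction estimate of Morawetz type which is uniform in the number of agents, the dimension and the control. We deduce that the original greedy feedback is asymptotically optimal on the line and within a factor two in every dimension. We then find the threshold time at which the consensus number becomes finite, and show that the number of interventions needed for exact consensus is of order $N$, up to a logarithm which disappears for long horizons. Finally, we show that the $\ell_1$-penalized optimal control acts on all agents simultaneously for an open set of initial data, which settles a question of the same authors.
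\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Instantaneous Vs global optimality}

In the model of Cucker and Smale \cite{CS}, each agent relaxes its velocity towards those of the others at a rate which decreases with distance. If this rate is integrable, the group may disperse before it aligns. Caponigro, Fornasier, Piccoli and Tr\'elat \cite{CFPT} asked for the least external intervention that restores consensus. They proved that it suffices to push, at each instant, the agent farthest from the mean velocity, and that this greedy rule makes the velocity variance decrease fastest at that instant.

Their approach has been carried over to high dimension \cite{BFJS}, to kinetic equations \cite{PRT} and to mean-field systems with leaders \cite{FPR}; see the surveys \cite{Survey,Piccoli}. Optimal controls have been computed numerically \cite{BBCK}. They have also been characterized for a migration model with a constant communication rate \cite{PPS}, in which positions play no role. For the Cucker--Smale model itself, the available estimates on the time to consensus are upper bounds for particular strategies. We are not aware of any matching lower bound.

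The obstacle is that the controller moves the agents, and so decides who interacts with whom. It may arrange collisions, hold agents together, or send a few fast messengers between distant clusters. The alignment forces produced in this way are free of charge, and their total strength can be of order $N$, far above the budget $M$. One might therefore expect a far-sighted controller to let the group do most of the work. We prove that this is impossible. For a large group of bounded initial extent,
\begin{equation}\label{eq:formula}
\boxed{\ \text{minimal time to consensus}\;=\;\frac1M\,\min_{c\in\R^d}\sum_{i=1}^N|v_i^\infty-c|\;+\;o\Big(\frac NM\Big),\ }
\end{equation}
where the $v_i^\infty$ are the limit velocities of the \emph{uncontrolled} system. A sparse feedback achieves this time. Apart from a short terminal manoeuvre, it uses neither the positions, nor the communication rate, nor any prediction.

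We also address the two problems left open in \cite{CFPT}: the size of the consensus numbers (Section~3.2 there), and the existence of non-sparse arcs for the $\ell_1$-penalized optimal control problem (Section~5 there).

Several of our tools come from scattering theory. Observables built from a convex function of $x/t$ go back to Graf \cite{Graf}, in the line of Morawetz \cite{Mor}. Averaging such quantities over pairs is the idea of the interaction Morawetz inequality \cite{CKSTT}; pair functionals were used for alignment models, with a different aim, in \cite{DS}. The quantity $|x-tv|^2$ is borrowed from the Vlasov--Poisson theory \cite{IR,Per}. On the line we use the first-order reduction of Ha, Kim, Park and Zhang \cite{HKPZ}. The main new ingredient is Lemma~\ref{lem:J}, which bounds the effect of the alignment forces when only the $L^1$ norm of the control is known.

\subsection{The controlled Cucker--Smale model and the cost of consensus}

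\paragraph{The model.}
Let $N\geq2$ and $d\geq 1$. We write $\E_i=\frac1N\sum_{i=1}^N$, and similarly $\E_{ij}$, $\E_{ijk}$ for repeated averages. For $w\in\RN$ we set $w_{ij}=w_i-w_j$, $\bar w=\E_iw_i$ and $\|w\|_1=\sum_i|w_i|$, where $|\cdot|$ is the Euclidean norm. The system is
\begin{equation}\label{eq:sys}
\dot x_i=v_i,\qquad \dot v_i=-(L_xv)_i+u_i,\qquad (L_xv)_i=\E_j\,a_{ij}v_{ij},\quad a_{ij}=a(|x_{ij}|).
\end{equation}
Throughout, $a\in C^1([0,\infty))$ is positive and nonincreasing, with
\[
a_0=a(0),\qquad A=\int_0^\infty a(r)\,dr<\infty .
\]
This covers $a(r)=(1+r^2)^{-\beta}$ for all $\beta>1/2$. When $A=\infty$, consensus needs no control. A measurable control is \emph{admissible} if $\|u(t)\|_1\leq M$ for all $t$.

By symmetry of the weights,
\begin{equation}\label{eq:sym}
\E_i\,g_i\cdot(L_xv)_i=\tfrac12\,\E_{ij}\,a_{ij}\,g_{ij}\cdot v_{ij}\qquad\text{for all } g\in\RN .
\end{equation}
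Along any trajectory, the propagator $P(t,s)$ of $\dot w=-L_{x(t)}w$ is a doubly stochastic matrix for $t\geq s$. It therefore increases neither $\|w\|_1$ nor $\max_i|w_i|$.

\paragraph{Consensus.}
We measure disagreement by
\[
D(v)=\min_{c\in\R^d}\E_i|v_i-c|,
\]
and call any minimizer $c$ a \emph{median} of $v$. Duhamel's formula gives
\begin{equation}\label{eq:mono}
D(v(t))\leq D(v(s))+\frac1N\int_s^t\|u\|_1,\qquad s\leq t .
\end{equation}
A solution \emph{tends to consensus} if $D(v(t))\to0$. The \emph{consensus manifold} is $\{D(v)=0\}$. It lies in the \emph{consensus region} of \cite{CFPT}, defined by
\[
\sqrt V\leq\gamma(X):=\int_{\sqrt X}^\infty a(\sqrt{2N}r)\,dr,\qquad X=\E_i|x_i-\bar x|^2,\quad V=\E_i|v_i-\bar v|^2 .
\]
Uncontrolled solutions starting in this region tend to consensus; see \cite{HHK} and \cite[Proposition~1]{CFPT}.

For an initial datum $(x_0,v_0)$, let $(x^f,v^f)$ be the \emph{free} solution, with $u=0$. Every solution of $\dot w_i=\sum_jc_{ij}(t)(w_j-w_i)$ with symmetric nonnegative measurable weights converges \cite[Theorem~1]{HT}. Hence $v^\infty=\lim_{t\to\infty}v^f(t)$ exists, and we put
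\[
D_0=D(v_0),\qquad D_\infty=D(v^\infty)\leq D_0 .
\]

\paragraph{The cost of consensus.}
The \emph{effort} of a control is $\int_0^\infty\|u\|_1dt$. Let $\Eff$ be the infimum of the efforts of the admissible controls under which the solution tends to consensus. Let $T^*$ be the infimum of the times at which an admissible control reaches the consensus region. Since the control can be switched off there, $\Eff\leq MT^*$. Our lower bounds concern $\Eff$, and our sparse control reaches the consensus manifold itself. Thus \eqref{eq:formula} does not depend on which notion of consensus is taken as the target. We denote by $\mathcal K_R$ the set of data with $|x_i|\leq R$ and $|v_i|\leq R$ for all $i$.

\medskip
Section~\ref{sec:median} constructs the sparse control. Section~\ref{sec:lower} proves the inequality behind the lower bounds. Section~\ref{sec:best} contains the main results, on the minimal time, the greedy feedback and the consensus numbers. Section~\ref{sec:oc} treats the penalized optimal control problem, and Section~\ref{sec:concl} lists what remains open. Three technical lemmas are proved in the Appendix.

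\section{Sparse Feedback Towards the Median}\label{sec:median}

For a control which is constant between switching times $t_0<t_1<\cdots$, the number of \emph{interventions} is $\sum_\ell\#\{i: u_i(t_\ell)\neq0\}$. We first note that a small disagreement can be removed exactly. The proof is in the Appendix.

\begin{lemma}\label{lem:terminal}
If $S=ND(v)\leq M/(20a_0)$, an admissible control steers $(x,v)$ to the consensus manifold in time $4S/M$, by at most $N$ successive interventions on single agents.
\end{lemma}

\begin{definition}\label{def:median}
Let $0<h\leq1/20$. The \emph{median control} is defined recursively from $t_0=0$. At the sampling time $t_k$, let $c$ be a median of $v(t_k)$ and let $S_k=ND(v(t_k))$.
\begin{itemize}
\item If $S_k>h\min(S_0,M/a_0)$, choose $i$ maximizing $r=|v_i(t_k)-c|$. Apply $u_i=-M(v_i(t_k)-c)/r$, and $u_j=0$ for $j\ne i$, until $t_{k+1}=t_k+\min(r/M,h/a_0)$.
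\item Otherwise apply Lemma~\ref{lem:terminal} and stop.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:median}
For every initial datum the median control reaches the consensus manifold at a finite time $T^h$, and at every sampling time
\begin{equation}\label{eq:Th}
T^h\leq t_k+\frac NM\big(D(v(t_k))+6hD_0\big).
\end{equation}
It uses at most $N+1+2Q+2N\log Q$ interventions, where $Q=(1+a_0ND_0/M)/h$.
\end{proposition}

\begin{proof}
Consider one step, of length $\tau=t_{k+1}-t_k$. We have
\[
v(t_{k+1})-c=P(t_{k+1},t_k)\big(v(t_k)-c+\tau u\big)+\int_{t_k}^{t_{k+1}}P(t_{k+1},s)\big(I-P(s,t_k)\big)u\,ds .
\]
Since $M\tau\leq r$, the vector $v(t_k)-c+\tau u$ has norm $S_k-M\tau$. Since $\|L_xw\|_1\leq2a_0\|w\|_1$, the integrand has norm at most $2a_0M(s-t_k)$. Hence
\[
S_{k+1}\leq S_k-M\tau+a_0M\tau^2\leq S_k-(1-h)M\tau .
\]
The steps after $t_k$ therefore last at most $S_k/((1-h)M)\leq(S_k+2hS_0)/M$ in total. The terminal phase lasts at most $4hS_0/M$.

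There are at most $2Q$ steps of length $h/a_0$. In any other step $M\tau=r\geq S_k/N$, so $S_{k+1}\leq e^{-1/(2N)}S_k$. The stopping level is at least $S_0/Q$, so there are at most $1+2N\log Q$ such steps. Thus the recursion ends, and both claims follow.
\end{proof}

\section{A Lower Bound for Arbitrary Controls}\label{sec:lower}

\subsection{The main inequality}

We show that once the group expands, in the sense that $v_i$ is close to $x_i/t$ on average, the disagreement can be lowered by little more than the effort spent per agent. Set
\[
b(\ell)=\int_0^\infty a(s)\min(1,s/\ell)\,ds .
\]
Then $b\leq A$, and $b(\ell)\to0$ as $\ell\to\infty$.

In this section $a$ need not be $C^1$, and $u$ need only be integrable. Moreover the weights in \eqref{eq:sys} may be any measurable functions of time with
\begin{equation}\label{eq:dom}
0\leq a_{ij}(t)=a_{ji}(t)\leq a(|x_{ij}(t)|).
\end{equation}
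Both \eqref{eq:sym} and \eqref{eq:mono} remain valid.

\begin{proposition}\label{prop:key}
Let $(x,v)$ be a solution on $[t_0,T]$, with $t_0>0$, and let $F=\frac1N\int_{t_0}^T\|u\|_1dt$. Let $\Lambda\geq D(v(t_0))+F$, $0<\delta\leq\Lambda$ and $\rho\geq\max(2\delta,112A)$. Then
\begin{equation}\label{eq:key}
D(v(T))\geq D(v(t_0))-F-2\,\E_i\Big|v_i(t_0)-\frac{x_i(t_0)}{t_0}\Big|-\delta-14\sqrt{\frac{\rho\Lambda\,b(\delta t_0)}{\delta}}-\frac{448A\Lambda}{\rho}.
\end{equation}
\end{proposition}

The alignment forces enter the proof only through the quantity
\[
J=\int_{t_0}^T\E_{ij}\,a_{ij}\,|v_{ij}|\,\chi_{ij}\,dt,\qquad \chi_{ij}=\min\Big(1,\frac{|x_{ij}|}{\delta t}\Big).
\]

\begin{lemma}\label{lem:J}
Under the assumptions of Proposition~\ref{prop:key}, $\ J\leq14\sqrt{\rho\Lambda\,b(\delta t_0)/\delta}+448A\Lambda/\rho$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $c$ be a median of $v(T)$ and let $\varphi(y)=\sqrt{\delta^2+|y-c|^2}$. Then $|\nabla\varphi|\leq1$ and $0\leq\nabla^2\varphi\leq1/\delta$. Put $y_i=x_i/t$ and
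\[
G(t)=\E_i\big[\varphi(y_i)+\nabla\varphi(y_i)\cdot(v_i-y_i)\big].
\]
Since $\dot y_i=(v_i-y_i)/t$,
\[
\dot G=\frac1t\,\E_i\,(v_i-y_i)\cdot\nabla^2\varphi(y_i)(v_i-y_i)+\E_i\,\nabla\varphi(y_i)\cdot\dot v_i .
\]
The first term is nonnegative. In the second we use \eqref{eq:sym} and $|\nabla\varphi(y_i)-\nabla\varphi(y_j)|\leq2\chi_{ij}$. This gives $G(T)\geq G(t_0)-J-F$.

By convexity, $G(T)\leq\E_i\varphi(v_i(T))\leq D(v(T))+\delta$. Since $\varphi$ is $1$-Lipschitz and $\varphi(y)\geq|y-c|$, we have $G(t_0)\geq D(v(t_0))-2\E_i|v_i(t_0)-y_i(t_0)|$. Lemma~\ref{lem:J} now gives \eqref{eq:key}.
\end{proof}

\subsection{The interaction estimate}

The energy identity does not suffice to prove Lemma~\ref{lem:J}, because an effort of order $N$ can raise the mean kinetic energy to order $N$. We use instead functionals of linear growth in the velocities, and treat slow and fast pairs separately.

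\begin{proof}[Proof of Lemma~\ref{lem:J}]
By \eqref{eq:mono}, $\E_{ij}|v_{ij}|\leq2D(v)\leq2\Lambda$ on $[t_0,T]$. Write $J=J_1+J_2$, where $J_1$ collects the pairs with $|v_{ij}|\leq\rho$ and $J_2$ the others.

\smallskip
\emph{Step 1: slow pairs.} Let $\psi(w)=\sqrt{\rho^2+|w|^2}-\rho$. This function is even, convex and $1$-Lipschitz, and $0\leq\psi(w)\leq|w|$. On the ball $|w|\leq2\rho$ we have $\nabla^2\psi\geq5^{-3/2}/\rho\geq1/(12\rho)$. By \eqref{eq:sym},
\[
\frac d{dt}\E_{ik}\psi(v_{ik})=2\,\E_{ik}\nabla\psi(v_{ik})\cdot\dot v_i\leq-\E_{ijk}\,a_{ij}\,v_{ij}\cdot\big(\nabla\psi(v_{ik})-\nabla\psi(v_{jk})\big)+2\,\E_i|u_i| .
\]
Every term of the triple average is nonnegative. It is at least $a_{ij}|v_{ij}|^2/(12\rho)$ when $|v_{ij}|\leq\rho$ and $|v_{ik}|\leq\rho$. With $m_i=\E_k\one_{|v_{ik}|\leq\rho}>0$, integration gives
\begin{equation}\label{eq:slow}
\int_{t_0}^T\E_{ij}\,m_i\,a_{ij}|v_{ij}|^2\,\one_{|v_{ij}|\leq\rho}\,dt\leq12\rho\,\big(2D(v(t_0))+2F\big)\leq24\rho\Lambda .
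\end{equation}
The weight $m_i$ may be small, but $\E_j\,\one_{|v_{ij}|\leq\rho}/m_i=1$ for each $i$. Moreover, as $a$ is nonincreasing, $a_{ij}\chi_{ij}^2\leq2(\delta t)^{-2}\int_0^{\delta t}s\,a(s)\,ds$. By Fubini's theorem,
\[
\int_{t_0}^T\E_{ij}\,\frac{a_{ij}\chi_{ij}^2}{m_i}\,\one_{|v_{ij}|\leq\rho}\,dt\leq\int_{t_0}^\infty\frac2{(\delta t)^2}\int_0^{\delta t}s\,a(s)\,ds\,dt=\frac{2\,b(\delta t_0)}\delta .
\]
Together with \eqref{eq:slow} and the Cauchy--Schwarz inequality, this yields
\begin{equation}\label{eq:J1}
J_1\leq7\sqrt{\rho\Lambda\,b(\delta t_0)/\delta}.
\end{equation}

\emph{Step 2: a family of Morawetz inequalities.} For $s\geq0$ let $g_s(t,z)=\sqrt{s^2+\delta^2t^2+|z|^2}$ and $n_s=z/g_s$. Along a curve $z(t)$ with velocity $w$,
\[
\Big|\frac d{dt}g_s\Big|\leq\delta+|w|,\qquad\frac{d^2}{dt^2}g_s=q_s(t,z,w)+n_s\cdot\dot w,
\]
where
\begin{equation}\label{eq:q}
q_s=\frac{(\delta^2+|w|^2)g_s^2-(\delta^2t+z\cdot w)^2}{g_s^3}\geq\frac{s^2|w|^2+\delta^2|tw-z|^2}{g_s^3}.
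\end{equation}
We take $z=x_{ik}$ and average over $i$ and $k$. The map $z\mapsto n_s$ is odd, bounded by $1$ and $(\delta t)^{-1}$-Lipschitz. Hence $|n_s(x_{ik})-n_s(x_{jk})|\leq2\chi_{ij}$, and \eqref{eq:sym} gives
\[
\big|\E_{ik}\,n_s(x_{ik})\cdot\dot v_{ik}\big|=2\big|\E_{ik}\,n_s(x_{ik})\cdot\dot v_i\big|\leq2\,\E_{ij}\,a_{ij}|v_{ij}|\chi_{ij}+2\,\E_i|u_i| .
\]
Integrating in time we obtain, for every $s\geq0$,
\begin{equation}\label{eq:Q}
\int_{t_0}^T\E_{ij}\,q_s(t,x_{ij},v_{ij})\,dt\leq2(\delta+2\Lambda)+2J+2F\leq8\Lambda+2J .
\end{equation}

\emph{Step 3: fast pairs.} Let $|w|>\rho\geq2\delta$. Suppose first that $|z|\leq\delta t$. Then $|tw-z|\geq t|w|/2$ and $g_0\leq\sqrt2\,\delta t$, so \eqref{eq:q} gives $q_0\geq|w|^2/(12\delta t)$. Since $r\,a(r)\leq A$,
\[
a(|z|)\,|w|\,\frac{|z|}{\delta t}\leq\frac{A|w|^2}{\rho\,\delta t}\leq\frac{12A}\rho\,q_0 .
\]
Suppose next that $|z|>\delta t$. For $s\leq|z|$ we have $g_s\leq\sqrt3\,|z|$ and $a(s)\geq a(|z|)$. Thus \eqref{eq:q} gives
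\[
\int_0^\infty a(s)\,q_s\,ds\geq\frac{a(|z|)|w|^2}{3\sqrt3\,|z|^3}\int_0^{|z|}s^2ds\geq\frac\rho{16}\,a(|z|)\,|w| .
\]
Combining the two cases with \eqref{eq:Q} and $\rho\geq112A$, we find
\[
J_2\leq\frac{28A}\rho(8\Lambda+2J)\leq\frac{224A\Lambda}\rho+\frac J2 .
\]
Since $T<\infty$, $J$ is finite. So $J\leq2J_1+448A\Lambda/\rho$, and \eqref{eq:J1} concludes the proof.
\end{proof}

\section{Sparse is Asymptotically Best}\label{sec:best}

\subsection{Minimal time and minimal effort}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $0<\varepsilon\leq R$ and $0<h\leq\min(\frac1{20},\frac\varepsilon{12R})$. There is $\mu>0$, depending only on $a$, $R$ and $\varepsilon$, with the following property. For all $d$ and $N$, all $0<M\leq\mu N$, and every initial datum in $\mathcal K_R$,
\[
N(D_\infty-\varepsilon)\;\leq\;\Eff\;\leq\;MT^*\;\leq\;MT^h\;\leq\;N(D_\infty+\varepsilon).
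\]
\end{theorem}

\begin{remark}
The theorem applies to any fixed budget when $N$ is large, and to any fixed $N$ when the budget is small. The competitors in $\Eff$ may act on all agents, may know the whole future, and have no deadline. No assumption is made on the clusters formed by the free solution.
\end{remark}

The next lemma, proved in the Appendix, says that the group starts to expand before a weak control can affect it.

\begin{lemma}\label{lem:layer}
There are functions $\omega$ and $C$ on $(0,\infty)$, depending only on $a$ and $R$, with $\omega(t)\to0$ as $t\to\infty$, such that for every datum in $\mathcal K_R$ and every admissible control,
\[
\E_i\Big|v_i^f(t)-\frac{x_i^f(t)}t\Big|\leq\omega(t),\qquad\sup_{[0,t]}\,\E_i\big(|x_i-x_i^f|+|v_i-v_i^f|\big)\leq C(t)\frac MN .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\Lambda=2R$ and $\delta=\varepsilon/20$. Choose in turn
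\begin{itemize}
\item $\rho\geq\max(2\delta,112A)$ with $448A\Lambda/\rho\leq\delta$;
\item $t_*\geq1$ with $\omega(t_*)\leq\delta$ and $14\sqrt{\rho\Lambda\,b(\delta t_*)/\delta}\leq\delta$;
\item $\mu>0$ with $\mu\,C(t^*)\leq\delta$ and $\mu\,t^*\leq\delta$, where $t^*=t_*+1/a_0$.
\end{itemize}
Consider an admissible control of effort $NF$, with $F\leq R$. By Lemma~\ref{lem:layer},
\[
\E_i|v_i(t_*)-x_i(t_*)/t_*|\leq2\delta,\qquad D(v(t_*))\geq D(v^f(t_*))-\delta .
\]
By \eqref{eq:mono} and $D_0\leq R$, Proposition~\ref{prop:key} applies on $[t_*,T]$ with our $\Lambda$. It gives
\begin{equation}\label{eq:alltimes}
D(v(T))\geq D(v^f(t_*))-F-8\delta\qquad\text{for all }T\geq t_* .
\end{equation}
If the solution tends to consensus, then $F\geq D(v^f(t_*))-8\delta\geq D_\infty-\varepsilon$. Controls with $F>R$ satisfy this bound trivially. The first inequality is proved.

Taking $u=0$ and $T\to\infty$ in \eqref{eq:alltimes}, we get $D(v^f(t_*))\leq D_\infty+8\delta$. By \eqref{eq:mono} and Lemma~\ref{lem:layer}, every admissible control then satisfies
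\begin{equation}\label{eq:window}
D(v(t))\leq D_\infty+9\delta\qquad\text{for }t\in[t_*,t^*].
\end{equation}
Each step of the median control, and its terminal phase, lasts less than $1/a_0$. So either $T^h\leq t^*$, or some sampling time lies in $[t_*,t^*]$ and \eqref{eq:Th} applies there. In both cases
\[
MT^h/N\leq\delta+D_\infty+9\delta+6hR\leq D_\infty+\varepsilon.\qedhere
\]
\end{proof}

When the initial disagreement is large, the median control is nearly optimal for every budget, with an explicit error.

\begin{theorem}\label{thm:anyM}
For all $d$, $N$, $M$, all $0<h\leq1/20$ and every initial datum,
\[
N\Big(D_0-220\sqrt{\tilde AD_0}\Big)\leq\Eff\leq MT^*\leq MT^h\leq(1+6h)ND_0,
\]
where $\tilde A=A+a_0\max_{i,j}|x_{ij}(0)|$.
\end{theorem}

\begin{proof}
The upper bound is \eqref{eq:Th} with $k=0$. For the lower bound we may assume that $\tilde A\leq D_0$, and consider a control of effort $NF\leq ND_0$.

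Let $\ell=\max|x_{ij}(0)|$. Replace $x$ by the displacement $x-x_0$, and $a$ by $\tilde a(r)=a((r-\ell)_+)$. The original weights satisfy \eqref{eq:dom} for these new data, and $\int_0^\infty\tilde a=\tilde A$. Apply \eqref{eq:key} with $\Lambda=2D_0$, $\delta=(\tilde A\Lambda)^{1/2}$ and $\rho=112\delta$. Bound $b$ by $\tilde A$ and let $t_0\to0$. Since $(x(t_0)-x_0)/t_0\to v_0$, we obtain for every $T>0$
\[
D(v(T))\geq D_0-F-(1+14\sqrt{112}+4)\,\delta\geq D_0-F-220\sqrt{\tilde AD_0}.\qedhere
\]
\end{proof}

\begin{remark}
With $u=0$ the last inequality gives $D_\infty\geq D_0-220(\tilde AD_0)^{1/2}$. So for data with a large velocity spread, the leading term in Theorem~\ref{thm:main} is indeed of order $N$.
\end{remark}

\subsection{An exact formula on the line}

In dimension one the error term in the effort vanishes.

\begin{theorem}\label{thm:line}
If $d=1$, then $\Eff=ND_\infty$ for all $N$, $M$ and all initial data. This effort is attained by at most $N-1$ successive interventions on single agents, of total duration $ND_\infty/M$.
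\end{theorem}

\begin{proof}
Following \cite{HKPZ}, let $\mathcal A(z)=\int_0^za(|s|)ds$ and $e_i=v_i+\E_j\mathcal A(x_{ij})$. Then $\dot e_i=u_i$. For a set $I$ of agents put $B(I)=A|I|(N-|I|)/N$. Since $\mathcal A$ is odd,
\begin{equation}\label{eq:cut}
\sum_{i\in I}(e_i-v_i)=\frac1N\sum_{i\in I,\,j\notin I}\mathcal A(x_{ij})\in[-B(I),B(I)].
\end{equation}
Given $c\in\R$, let $I_\pm=\{i:\pm(v_i^\infty-c)>0\}$. Along the free solution, $x_{ij}\to\pm\infty$ for $i\in I_\pm$ and $j\notin I_\pm$. Therefore
\begin{equation}\label{eq:tight}
\sum_{i\in I_\pm}\big(e_i(0)-v_i^\infty\big)=\pm B(I_\pm).
\end{equation}

Let a control of finite effort lead to consensus, and put $p_i=\int_0^\infty u_i\,dt$. The mean velocity converges to some $c$, hence so do all the $v_i$. By \eqref{eq:cut}, $|\sum_{i\in I}(e_i(0)+p_i-c)|\leq B(I)$ for every $I$. With \eqref{eq:tight} this gives $\mp\sum_{I_\pm}p_i\geq\sum_{I_\pm}|v_i^\infty-c|$. So the effort is at least $\|v^\infty-c\|_1\geq ND_\infty$.

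Conversely, choose a median $c$ of $v^\infty$ among the $v_i^\infty$. Give each agent in turn the impulse $c-v_i^\infty$, at full strength. The new values $e_i'$ satisfy $e_i'-c=e_i(0)-v_i^\infty$, so $|\sum_I(e_i'-c)|\leq B(I)$ for every $I$. Let $w$ be the limit velocities of the ensuing free motion. Applied to this motion, \eqref{eq:tight} gives $\sum_{w_i>c}(w_i-c)\leq0$ and $\sum_{w_i<c}(w_i-c)\geq0$. Hence $w_i=c$ for all $i$.
\end{proof}

\subsection{Global efficiency of the greedy feedback}

The feedback of \cite[Theorem~1]{CFPT} is a differential inclusion. Outside the consensus region its controls have the form
\begin{equation}\label{eq:greedy}
u_i=-\alpha_i\frac{v_i-\bar v}r,\qquad r=\max_j|v_j-\bar v|,\qquad\alpha_i\geq0,\quad\sum_i\alpha_i=M,
\end{equation}
with $\alpha_i=0$ unless $|v_i-\bar v|=r$. Given any solution of this inclusion, let $T^g$ be the time at which it enters the consensus region.

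\begin{theorem}\label{thm:greedy}
Let $\Gamma_1=1$, and $\Gamma_d=2$ for $d\geq2$. Then $MT^g\leq\Gamma_dND_0$ for every initial datum. Under the assumptions of Theorem~\ref{thm:main},
\[
MT^g\leq\Gamma_dN(D_\infty+\varepsilon)\leq\Gamma_d\,(MT^*+2\varepsilon N).
\]
\end{theorem}

\begin{proof}
We construct a convex function $\Psi$ with $0\leq\Psi\leq\Gamma_dD$. At each $v$ it will have a subgradient $g$, for the scalar product $\E_i\,g_i\cdot w_i$, such that
\begin{equation}\label{eq:subgr}
g_{ij}\cdot v_{ij}\geq0\ \text{ for all }i,j,\qquad g_i\cdot(v_i-\bar v)\geq r\ \text{ whenever }|v_i-\bar v|=r .
\end{equation}
At a time $t$ where $v$ and $\Psi(v)$ are differentiable, $\frac d{dt}\Psi(v)=\E_i\,g_i\cdot\dot v_i$. Indeed, $s\mapsto\Psi(v(s))-\E_i\,g_i\cdot v_i(s)$ is minimal at $s=t$. By \eqref{eq:sym}, \eqref{eq:greedy} and \eqref{eq:subgr}, $\frac d{dt}\Psi(v)\leq-M/N$ for almost every $t<T^g$. Hence $T^g\leq t+\Gamma_dND(v(t))/M$ for all $t$. The two claims follow by taking $t=0$, and by taking $t=t_*$ and using \eqref{eq:window}.

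For $d\geq2$ take $\Psi=\E_{ik}|v_{ik}|$ and $g_i=2\,\E_k\,v_{ik}/|v_{ik}|$, with $0/0=0$. The first condition in \eqref{eq:subgr} holds because $w\mapsto w/|w|$ is monotone. If $|v_i-\bar v|=r$, then $(v_i-\bar v)\cdot v_{ik}\geq0$ and $|v_{ik}|\leq2r$ for all $k$. Therefore
\[
g_i\cdot(v_i-\bar v)\geq\frac1r\,\E_k\,(v_i-\bar v)\cdot v_{ik}=r .
\]

For $d=1$ take $\Psi=D$. Order the agents by velocity. Let $g_i=1$ for the top $\lfloor N/2\rfloor$ agents, $g_i=-1$ for the bottom $\lfloor N/2\rfloor$, and $g_i=0$ for the remaining one, if any. Then $\E_i\,g_iw_i\leq D(w)$ for all $w$, with equality at $w=v$. So $g$ is a subgradient, and $g_{ij}v_{ij}\geq0$. All velocities lie in $[\bar v-r,\bar v+r]$ and have mean $\bar v$, so each endpoint carries at most $N/2$ agents. This gives the second condition.
\end{proof}

\subsection{Complexity of consensus}

Let $\mathcal K$ be a compact set of initial data. We use the consensus number of \cite[Section~3.2]{CFPT}, for piecewise constant admissible controls which may depend on the datum. Thus $n(\mathcal K,T)$ is the least number of interventions that suffices to bring each datum in $\mathcal K$ to the consensus region at time $T$. Let $n^*(\mathcal K,T)\geq n(\mathcal K,T)$ be the corresponding number for the consensus manifold.

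\begin{theorem}\label{thm:number}
Fix $a$ and $M$.
\begin{itemize}
\item[(i)] Let $0<\varepsilon\leq R$. There are $N_0$ and $C$, depending only on $a,M,R,\varepsilon$, such that for $N\geq N_0$, $\mathcal K\subset\mathcal K_R$ and $D_{\mathcal K}=\sup_{\mathcal K}D_\infty$,
\begin{align*}
n(\mathcal K,T)&=\infty&&\text{if }T<N(D_{\mathcal K}-\varepsilon)/M,\\
n^*(\mathcal K,T)&\leq2N\log N+CN&&\text{if }T\geq N(D_{\mathcal K}+\varepsilon)/M.
\end{align*}
\item[(ii)] For every $N$ and $\mathcal K$, $\ n^*(\mathcal K,T)\leq N-1$ when $T$ is large enough.
\item[(iii)] If $\mathcal K$ has positive Lebesgue measure, then $n^*(\mathcal K,T)\geq\frac d{d+2}(N-1)$ for every $T$.
\item[(iv)] If $d=1$, then $n(\mathcal K_R,T)\geq(1-A/R)(N-1)$ for every $T$.
\end{itemize}
\end{theorem}

\begin{remark}
The upper bound in \cite{CFPT} is the ratio of a time of order $N$ to a sampling time of at most $\gamma(\bar X)/(2M)$, where $\bar X$ is of order $N^4$. It was suggested there that this bound is close to the true consensus number. Since $\gamma\leq A/\sqrt{2N}$, the bound is at least of order $N^{3/2}$. For $a(r)=(1+r^2)^{-\beta}$ it is at least of order $N^{5\beta-1}$. Part (i) shows that the suggestion fails: an adaptive sampling time gives $O(N\log N)$ for every communication rate.
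\end{remark}

Part (ii) relies on the following lemma, proved in the Appendix.

\begin{lemma}\label{lem:oneshot}
For every initial datum there are a neighborhood $W$ of it and times $t_1,\tau>0$ with the following property. Each datum in $W$ is steered to the consensus manifold at time $t_1+\tau$ by an admissible control which vanishes on $[0,t_1)$, is constant on $[t_1,t_1+\tau]$, and has $u_1=0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
Part (i) follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:median}, where $Q=O(N)$. Part (ii) follows from Lemma~\ref{lem:oneshot}, the compactness of $\mathcal K$ and the invariance of the consensus manifold.

For (iii), note that an intervention is described by an agent and $d+2$ real parameters, namely its value and its two endpoints. The consensus manifold has dimension $dN+d$. Fix the agents involved in $k$ interventions. Solving \eqref{eq:sys} backwards from time $T$ expresses the initial datum as a locally Lipschitz function of $k(d+2)+dN+d$ parameters. If $k(d+2)<d(N-1)$, its image is a null set of $\R^{2dN}$. There are finitely many choices of agents, so these images cannot cover $\mathcal K$.

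For (iv), take $x_0=0$ and velocities equally spaced from $-R$ to $R$. If the consensus region is reached and the control is switched off, all velocities tend to some $c$. An agent which was never controlled keeps $e_i=v_i(0)$, in the notation of the proof of Theorem~\ref{thm:line}. Hence $|v_i(0)-c|\leq A$. At most $1+A(N-1)/R$ agents satisfy this.
\end{proof}

\section{Non-Sparse Optimal Controls}\label{sec:oc}

We turn to the finite horizon problem of \cite[Section~5]{CFPT}. Given $T,\lambda>0$, one minimizes
\begin{equation}\label{eq:cost}
\int_0^T\Big(\sum_{i=1}^N|v_i-\bar v|^2+\lambda\|u\|_1\Big)dt
\end{equation}
over admissible controls. Write $v_\perp=(v_i-\bar v)_i$. Since the endpoint is free, the Pontryagin principle provides adjoint vectors $q$ and $p$, for $x$ and $v$ respectively, such that
\begin{equation}\label{eq:adj}
\dot q=\nabla_x\,(p\cdot L_xv),\qquad\dot p=-q+L_xp-2v_\perp,\qquad p(T)=q(T)=0,
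\end{equation}
and $u(t)$ minimizes $p(t)\cdot w+\lambda\|w\|_1$ over $\|w\|_1\leq M$. Thus, when $\max_j|p_j|>\lambda$,
\begin{equation}\label{eq:pmp}
u_i=-\alpha_i\frac{p_i}{|p_i|},\qquad\alpha_i\geq0,\quad\sum_i\alpha_i=M,\qquad\alpha_i=0\ \text{ unless }|p_i|=\max_j|p_j| .
\end{equation}
The control is sparse unless this maximum is attained by several indices. That exceptional set, called $\mathcal O_4$ in \cite{CFPT}, has measure zero, and it was asked whether an extremal can remain in it for an interval of time. The answer is yes, on an open set of data and with all $N$ indices involved.

\begin{theorem}\label{thm:oc}
Let $N\geq3$, $d\geq2$ and $M,T,\lambda>0$, and assume that $a'(r)\to0$ as $r\to\infty$. For every $\varepsilon>0$ there is a nonempty open set of initial data with the following property. For every optimal control of \eqref{eq:cost} there is an interval $I\subset[0,T]$, of length at least $T-\varepsilon$, on which $|p_1|=\dots=|p_N|>\lambda$ and
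\[
\Big|\,|u_i(t)|-\frac MN\Big|\leq\varepsilon\qquad\text{for all $i$ and almost every }t\in I .
\]
\end{theorem}

\begin{proof}
Let $n_1,\dots,n_N$ be the vertices of a regular polygon inscribed in a unit circle centered at the origin. Then $\sum n_i=0$, and $|\sum\eta_in_i|^2\leq\frac N2|\eta|^2$ for all $\eta\in\R^N$. Consider the data with
\[
|v_i(0)-\kappa^{-2}n_i|<\sigma,\qquad|x_{ij}(0)|>1/\sigma\quad(i\neq j).
\]
We first take $\kappa$ small and then $\sigma$ small. The constants in $O(\cdot)$ depend only on $N,M,T$. The symbol $o(1)$ refers to $\sigma\to0$ at fixed $\kappa$, uniformly in the datum, the control and $t$. We choose $\sigma$ so that all $o(1)$ terms are at most $\kappa^2$.

At fixed $\kappa$ the velocities are bounded on $[0,T]$, so all mutual distances tend to infinity as $\sigma\to0$. Thus $L_x$ and its derivatives in $x$ are $o(1)$. By \eqref{eq:adj}, $p$ and $\dot p$ are bounded, while $q$ and $\dot q$ are $o(1)$. Consequently
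\[
\dot p_i=-2(v_i-\bar v)+o(1)=-2\kappa^{-2}n_i+O(1),\qquad\ddot p_i=-2(u_i-\bar u)+o(1).
\]
In particular $p_i=2(T-t)(\kappa^{-2}n_i+O(1))$. On $[0,T-\kappa]$ we therefore have $|p_i|\geq1/\kappa>\lambda$ and $\nu_i:=p_i/|p_i|=n_i+O(\kappa^2)$. The component of $\dot p_i$ orthogonal to $\nu_i$ is $O(1)$, so $\frac{d^2}{dt^2}|p_i|=\nu_i\cdot\ddot p_i+O(\kappa)$.

Put $r_i=|p_i|-\E_j|p_j|$ and $\eta_i=\alpha_i-M/N$. By \eqref{eq:pmp}, almost everywhere on $[0,T-\kappa]$,
\begin{equation}\label{eq:rdd}
\ddot r_i=2\eta_i-\frac2N\,n_i\cdot\sum_j\eta_jn_j+O(\kappa).
\end{equation}
At the right endpoint, $r_i(T-\kappa)=O(\kappa)$. At the left endpoint, $\dot p_i(0)=-2\kappa^{-2}n_i+o(1)$ and $\nu_i\cdot n_i=1-O(\kappa^4)$, so $\dot r_i(0)=O(\kappa^2)$.

Let $g=\max_ir_i\geq0$. As a maximum of finitely many $W^{2,\infty}$ functions, $g$ is semiconvex. Its distributional second derivative has a nonnegative singular part, and a density $\ddot g$ which equals $\ddot r_i$ almost everywhere on $\{g=r_i\}$. Now $\alpha_i>0$ only where $g=r_i$. Averaging \eqref{eq:rdd} with the weights $\alpha_i/M$ therefore gives
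\begin{equation}\label{eq:gdd}
\ddot g=\frac2M\Big(|\eta|^2-\frac1N\Big|\sum_j\eta_jn_j\Big|^2\Big)+O(\kappa)\geq\frac{|\eta|^2}M-O(\kappa).
\end{equation}
Where $g>0$, some $\alpha_j$ vanishes. Then $|\eta|\geq M/N$, and $\ddot g\geq M/(2N^2)$ for small $\kappa$. On $\{g=0\}$ we have $\ddot g=0$ almost everywhere. Hence $g$ is convex on $[0,T-\kappa]$.

The right derivative of $g$ is $O(\kappa^2)$ at $0$. At $T'=T-\kappa-\sqrt\kappa$ it is at most $g(T-\kappa)/\sqrt\kappa=O(\sqrt\kappa)$. So $\{g>0\}\cap[0,T']$ has measure $O(\sqrt\kappa)$. The zero set $I$ of the nonnegative convex function $g$ is then an interval of length $T-O(\sqrt\kappa)$. On $I$ all the $|p_i|$ are equal, and \eqref{eq:gdd} gives $|\eta|^2=O(\kappa)$ almost everywhere.
\end{proof}

\section{Conclusions and Future Directions}\label{sec:concl}

For a large group, the cost of consensus is the total distance of the free limit velocities from their median. Neither foresight nor simultaneous action on many agents lowers it at leading order. In this sense the principle of \cite{CFPT} holds globally in time. It does not extend to exact minimizers of the penalized problem, which may spread the budget almost evenly over the whole group.

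The following questions are not settled here.
\begin{itemize}
\item[-] For $d\geq2$, the linear lower bound on the number of interventions is proved for the consensus manifold only, and not for the larger consensus region.
\item[-] We do not know whether the logarithm in Theorem~\ref{thm:number}(i) is needed, nor the best value of $\Gamma_d$ for $d\geq2$.
\item[-] When $d\geq2$ and $M$ is comparable to $N$, Theorem~\ref{thm:anyM} determines the cost only for a large initial disagreement. We also do not know whether $\tilde A$ can be replaced there by $A$.
\end{itemize}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:terminal}}

Assume $S>0$. Let $c$ be a median of $v$, and put $r_j=|v_j-c|$ and $\tau_j=2(r_j+S/N)/M$. The total time is $\tau=\sum\tau_j=4S/M\leq1/(5a_0)$. Let $\mathcal B$ be the set of $p\in\RN$ with $|p_j|\leq M\tau_j$ for all $j$. For $p\in\mathcal B$, apply the force $p_j/\tau_j$ to agent $j$ for a time $\tau_j$, successively for $j=1,\dots,N$.

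On $[0,\tau]$ we have $\E_k|v_k(t)-c|\leq5S/N$, by Duhamel's formula. Hence $\frac d{dt}|v_j-c|\leq5a_0S/N+|u_j|$, and so $|v_j(t)-c|\leq3r_j+3S/N$. It follows that $|(L_xv)_j|\leq a_0(3r_j+8S/N)$. The continuous map
\[
\Phi(p)_j=p_j-(v_j(\tau)-c)=-(v_j(0)-c)+\int_0^\tau(L_xv)_j\,dt
\]
thus satisfies $|\Phi(p)_j|\leq\frac85(r_j+S/N)\leq M\tau_j$. By Brouwer's theorem it has a fixed point in $\mathcal B$. For this $p$, $v_j(\tau)=c$ for all $j$. \qed

\subsection{Proof of Lemma~\ref{lem:layer}}

Fix $t>0$ and let $\ell=2R(1+t)$. On $[0,t]$ the free solution satisfies $|v_i^f|\leq R$ and $|x_{ij}^f|\leq\ell$. Put $z(s)=x^f(s)-s\,v^f(s)$ and $L=L_{x^f}$. Then $\dot z=sLv^f=L(x^f-z)$. Since $L$ is symmetric and positive semidefinite,
\[
\frac d{ds}\E_i|z_i|^2=2\,\E_i\,z_i\cdot\big(L(x^f-z)\big)_i\leq\frac12\,\E_i\,x_i^f\cdot(Lx^f)_i=\frac14\,\E_{ij}\,a_{ij}|x_{ij}^f|^2\leq\frac{\ell\,b(\ell)}2 .
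\]
The last step uses $r^2a(r)\leq2\int_0^rs\,a(s)\,ds\leq2\ell\,b(\ell)$ for $r\leq\ell$. So the first claim holds with $\omega(t)^2=R^2/t^2+\ell\,b(\ell)/(2t)$, which tends to $0$.

Since $a$ is $C^1$ and bounded, there is $K=K(a,\ell)$ such that $|a(r)-a(r')|\leq K|r-r'|$ whenever $r\geq0$ and $0\leq r'\leq\ell$. We have
\[
\frac d{ds}(v-v^f)=-L_x(v-v^f)-(L_x-L_{x^f})v^f+u .
\]
Duhamel's formula gives
\[
\E_i|v_i-v_i^f|(s)\leq\int_0^s\Big(4RK\,\E_i|x_i-x_i^f|+\frac MN\Big).
\]
Also $\E_i|x_i-x_i^f|(s)\leq\int_0^s\E_i|v_i-v_i^f|$. Gronwall's lemma yields the second claim. \qed

\subsection{Proof of Lemma~\ref{lem:oneshot}}

Here $|\cdot|$ also denotes the Euclidean norm on $\RN$. Fix $\tau>0$ with $\max_i|v_i^\infty|\leq M\tau/(4N)$, and let $0<\kappa\leq M/(4N)$. After free motion on $[0,t_1]$, apply $u=w-v^\infty/\tau$ for a time $\tau$, where $|w|\leq\kappa$. The function $e(s)=v(t_1+s)-(1-s/\tau)v^\infty$ solves
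\[
\dot e=-L_xe+w-(1-s/\tau)L_xv^\infty .
\]
Let $t_1\to\infty$, with $o(1)$ uniform in $s$ and $w$. Then $e(0)=o(1)$. Pairs with $v_i^\infty\ne v_j^\infty$ have $a_{ij}=o(1)$, so $L_xv^\infty=o(1)$. Hence $|e|\leq\kappa\tau+o(1)$.

For pairs with $v_i^\infty=v_j^\infty$ we have $v_{ij}=e_{ij}$, so $x_{ij}$ varies by at most $2\kappa\tau^2+o(1)$. As $a$ is uniformly continuous, $L_x$ stays within $\theta(\kappa)+o(1)$ of $L_1=L_{x(t_1)}$ in operator norm, where $\theta(\kappa)\to0$ as $\kappa\to0$. Therefore
\[
\Big|e(\tau)-\int_0^\tau\exp(-sL_1)\,w\,ds\Big|\leq\theta(\kappa)\,\kappa\tau^2+o(1).
\]
Since $0\leq L_1\leq2a_0$ and $e(\tau)=v(t_1+\tau)$, we get on the sphere $|w|=\kappa$
\[
w\cdot v(t_1+\tau)\geq\kappa^2\tau\big(\exp(-2a_0\tau)-\theta(\kappa)\tau\big)-o(1).
\]
This is positive if we fix $\kappa$ small and then $t_1$ large. Keep $v^\infty$, $\tau$, $\kappa$ and $t_1$ fixed. By continuity, $w\cdot v(t_1+\tau)>0$ on the sphere for all initial data in a neighborhood $W$. For each of them, Brouwer's theorem gives $w$ in the ball with $v(t_1+\tau)=0$.

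Finally replace each $u_i$ by $u_i-u_1$. This leaves the relative motion unchanged, so the consensus manifold is still reached. The new control is admissible because $|u_i|\leq M/(2N)$ for all $i$. \qed

\end{document}
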